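\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{rem}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{frontmatter}
\title{The stability threshold $4/3$ of the Couette flow\\ for 3D Navier-Stokes equations with rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier-Stokes equations with Coriolis force on $\T\times\R\times\T$ near the Couette flow, when the rotation speed equals the shear rate. In this regime Huang, Sun and Xu proved stability for perturbations of size $\mathbf{Re}^{-2}$ in $H^\sigma$, $\sigma>\frac92$. We prove stability for perturbations of size $\mathbf{Re}^{-4/3}(\log\mathbf{Re})^{-1/2}$, measured only in $L^2$. For Sobolev data of this size we also obtain inviscid damping and pointwise bounds. In the energy norm the exponent $\frac43$ is sharp: there are smooth data, larger by only a power of $\log \mathbf{Re}$, whose streamwise dependent part grows exponentially beyond the enhanced dissipation time. In every $H^\sigma$ the threshold lies between $1$ and $\frac43$.
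\end{abstract}
\end{frontmatter}

\tableofcontents

\section{Introduction}

\textit{1.1. Presentation of the problem.}
The question of when a laminar shear flow survives a small disturbance goes back to Rayleigh, Kelvin and Reynolds. In geophysical and astrophysical flows the shear comes with a background rotation, which damps or feeds disturbances according to its sign and strength; see \cite{TTA} for experiments. This paper treats the borderline case in which the rotation cancels the vorticity of the shear. In the physical literature it is known as the Rayleigh line \cite{ROC}.

Without rotation, Bedrossian, Germain and Masmoudi proved that the 3D Couette flow with viscosity $\nu$ is stable under perturbations of size $\nu$ in Gevrey classes \cite{BGM1} and of size $\nu^{3/2}$ in Sobolev spaces \cite{BGM}. Wei and Zhang \cite{WZ} reached the size $\nu$ in $H^2$, and Chen, Wei and Zhang \cite{CWZ} did the same in a channel with no-slip walls. In two dimensions there is no lift-up effect and the size $\nu^{1/3}$ is allowed \cite{MZ}.

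With rotation, the velocity solves the Navier-Stokes-Coriolis system
\begin{equation}\label{NSC}
(NSC)\qquad \p_tV-\nu\Delta V+V\cdot\nabla V+\beta e_3\times V+\nabla P=0,\qquad \nabla\cdot V=0,
\end{equation}
on $\T\times\R\times\T$, where $\nu=\mathbf{Re}^{-1}$. We take $\T=\R/2\pi\mathbb Z$; another period only changes $\nu$ by a constant factor. The Couette flow $V^s=(y,0,0)$ is a steady state for each $\beta$. At small viscosity it is linearly unstable if $\beta(\beta-1)<0$ \cite{CDW}. If $\beta(\beta-1)>0$, inertial waves remove the lift-up effect. In that regime Sobolev perturbations of size $\nu$, $\nu^{8/9}$ (with a condition on the double zero mode) and $\nu^{5/6}$ were treated in \cite{HSX1}, \cite{CDW} and \cite{LSWWZ}, respectively. For $\beta=1$ there are no such waves. To our knowledge the best result in this case is that of Huang, Sun and Xu \cite{HSX}, who require size $\nu^2$ in $H^\sigma$, $\sigma>\frac92$, and leave the optimal threshold open.

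From now on $\beta=1$. The perturbation $u=V-V^s$ satisfies
\begin{equation}\label{eq}
\begin{gathered}
\mathcal Lu+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u(0)=\uin,\\
\mathcal Lu:=\p_tu+y\p_xu+u^1e_2-\nu\Delta u .
\end{gathered}
\end{equation}
We write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. Solutions independent of $x$ are called streaks. In the spirit of \cite{BGM,WZ}, stability means that the flow stays near the Couette flow and relaxes to a streak on the time scale $\nu^{-1/3}$. Precisely:
\begin{itemize}
\item An exponent $\gamma$ is \emph{admissible} for $H^\sigma$ if there is $c>0$ such that, for all small $\nu$, every Leray solution with $\|\uin\|_{H^\sigma}\leqslant\nu^\gamma$ satisfies
\[
\|u(t)\|_{L^2}\leqslant1,\qquad \|u_{\neq}(t)\|_{L^2}\leqslant e^{-c\nu^{1/3}t}\qquad\text{for all }t\geqslant0 .
\]
The \emph{stability threshold} $\gamma(\sigma)$ is the infimum of the admissible exponents.
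\end{itemize}

\textit{1.2. Linear effects of (NSC).}
Let $\mathbb P$ be the Leray projector. For the linearized equation the zero frequency is
\begin{equation}\label{lift}
u_0(t)=e^{\nu t\Delta}\big(u_0(0)-t\,\mathbb P(u_0^1(0)e_2)\big).
\end{equation}
Thus $u_0^1$ of size $\eps$ creates rolls $u_0^{2,3}$ of size $\eps\nu^{-1}$. This is the \emph{lift-up effect}. The vorticity $\omega=\nabla\times u$ of a solution of \eqref{eq} obeys
\begin{equation}\label{vort}
(\p_t+y\p_x-\nu\Delta)\omega-\omega^2e_1=\omega\cdot\nabla u-u\cdot\nabla\omega .
\end{equation}
At the linear level $\omega^2$ and $\omega^3$ are passive scalars, so their non-zero frequencies decay at the rate $\nu^{1/3}$. This is \emph{enhanced dissipation}. At the frequency $\xi=(k,\eta,l)$, incompressibility gives
\begin{equation}\label{two}
|\hat\omega^2|^2+|\hat\omega^3|^2=k^2|\hat u|^2+|\xi|^2|\hat u^1|^2 .
\end{equation}
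As the shear drives $|\eta|$ to infinity, this identity and $\xi\cdot\hat u=0$ yield the \emph{inviscid damping} of $u^{1,2}_{\neq}$ found in \cite{HSX}.

\textit{1.3. Re-formulation of the governing equations.}
For a streak, \eqref{eq} is the 2D Boussinesq system in $(y,z)$ with density $u^1$. This is an instance of the classical analogy between rotation and buoyancy \cite{Br}. The Rayleigh number is $\eps\nu^{-2}$, so beyond the range of \cite{HSX} the zero frequency cannot be treated as a perturbation of \eqref{lift}. We keep its nonlinear dynamics. Put
\[
\lambda=\nu^{1/3},\qquad L_\nu=\log(e/\nu),
\]
and let $\bar u=\theta e_1+v$, with $v=(0,v^2,v^3)$, be the $x$-independent divergence-free solution of
\begin{equation}\label{ubar}
\mathcal L\bar u+\bar u\cdot\nabla\bar u+\nabla\bar p=\lambda(u_0-\bar u),\qquad \bar u(0)=0 .
\end{equation}
The remainder $w=u-\bar u$ satisfies $w_{\neq}=u_{\neq}$, $w(0)=u(0)$ and
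\begin{equation}\label{weq}
\mathcal Lw+\lambda w_0+\nabla(p-\bar p)=-w\cdot\nabla w-\bar u\cdot\nabla w-w\cdot\nabla\bar u .
\end{equation}
Every frequency of $w$, including $k=0$, is now damped at the rate $\lambda$.

\textit{1.4. Summary of main results.}
The first theorem needs no regularity of the data.

\begin{thm}[\textbf{Stability in the energy norm}]\label{T1}
There are absolute constants $\delta,c>0$ with the following property. Let $0<\nu\leqslant1$ and let $\uin$ be divergence-free with
\begin{equation}\label{small}
\eps=\|\uin\|_{L^2}\leqslant\delta\,\nu^{4/3}L_\nu^{-1/2}.
\end{equation}
Then every Leray solution of \eqref{eq} is smooth for $t\geqslant1$, tends to zero in $L^2$, and satisfies
\begin{align}
&\|u_0^1\|_{L^\infty L^2}+\nu^{1/2}\|\nabla u^1\|_{L^2L^2}\lesssim\eps,\label{A1}\\
&\|u(t)\|_{L^2}\lesssim\eps\min\{\nu^{-1/3}+t,\nu^{-1}\},\qquad \nu^{1/2}\|\nabla u\|_{L^2L^2}\lesssim\eps\nu^{-1},\label{A2}\\
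&\|u_{\neq}(t)\|_{L^2}\lesssim\eps\nu^{-1/3}e^{-c\nu^{1/3}t}.\label{A3}
\end{align}
If in addition $\|\nabla\uin\|_{L^2}\leqslant\nu^{2/3}$, the solution is unique and smooth for all $t>0$.
\end{thm}

For regular data we use the moving frame. Let $U(t,X,Y,Z)=u(t,X+tY,Y,Z)$, $\nabla_L=(\p_X,\p_Y-t\p_X,\p_Z)$ and $\Delta_L=\nabla_L\cdot\nabla_L$.

\begin{thm}[\textbf{Stability for Sobolev data}]\label{T2}
Let $\sigma>3$. There are $\delta,c>0$, depending only on $\sigma$, with the following property. If $0<\nu\leqslant1$ and $\uin$ is divergence-free with $\eps=\|\uin\|_{H^\sigma}\leqslant\delta\nu^{4/3}L_\nu^{-1/2}$, then the strong solution is global and satisfies \eqref{A1}--\eqref{A3} and
\begin{align}
&\|u_0^1(t)\|_{L^\infty}\lesssim\eps,\qquad \|u_0^{2,3}(t)\|_{H^1\cap L^\infty}\lesssim\eps\nu^{-1},\label{B1}\\
&\|U_{\neq}(t)\|_{H^{\sigma-1}}+\|\nabla_LU^{1,2}_{\neq}(t)\|_{H^{\sigma-2}}+\jp t\|U^{1,2}_{\neq}(t)\|_{H^{\sigma-3}}\lesssim\eps e^{-c\nu^{1/3}t}.\label{B2}
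\end{align}
\end{thm}

The third theorem shows that \eqref{small} is optimal up to a power of $L_\nu$.

\begin{thm}[\textbf{Instability}]\label{T3}
There are absolute constants $\nu_0,c_1,c>0$ such that, for $0<\nu\leqslant\nu_0$ and $L_\nu\leqslant R\leqslant\nu^{-1/500}$, there is a smooth divergence-free $\uin$ with
\[
\|\uin\|_{H^\sigma}\leqslant C_\sigma R^{104}\nu^{(4-\sigma)/3}\quad\text{for all }\sigma\geqslant0,\qquad \|(\uin)_{\neq}\|_{L^2}\leqslant e^{-cR^9},
\]
whose solution is smooth up to the time $T=c_1R\nu^{-1/3}$ and satisfies
\[
\|u_{\neq}(T)\|_{L^2}\geqslant c\,\nu .
\]
\end{thm}

Theorem \ref{T1}, Theorem \ref{T3} with $R=L_\nu^2$, and the elementary Proposition \ref{Plift} below give the following.

\begin{cor}
We have $\gamma(0)=\frac43$, and $\max\{1,\frac{4-\sigma}3\}\leqslant\gamma(\sigma)\leqslant\frac43$ for all $\sigma>0$.
\end{cor}

\begin{rem}
Estimate \eqref{B2} implies all the bounds on non-zero frequencies in \cite[Theorem 1.2]{HSX}, without their loss of $\nu^{-1/3}$ on $U^3_{\neq}$. The zero frequency has the same sizes $\eps$ and $\eps\nu^{-1}$ as there, but in the norms of \eqref{A1}, \eqref{A2} and \eqref{B1}. We do not claim these sizes in $H^\sigma$ when $\eps\gg\nu^2$.
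\end{rem}

\begin{rem}
Theorem \ref{T3} describes a secondary instability of a streak. For $R=L_\nu^2$, a three-dimensional disturbance smaller than any power of $\nu$ becomes much larger than the whole initial perturbation, at a time when the linear theory makes it smaller than any power of $\nu$. The theorem does not assert a departure of order one from the Couette flow. The exact value of $\gamma(\sigma)$ for $\sigma>0$, and whether the logarithm in \eqref{small} is needed, remain open.
\end{rem}

\textit{1.5. Brief comment on the key ideas.}
Energy and enstrophy estimates for \eqref{ubar} hold at any Rayleigh number. They bound the gradient of the rolls by $\eps\nu^{-1}$ on time average, up to a factor $L_\nu^{1/2}$. This is less than the damping rate $\nu^{1/3}$ exactly under \eqref{small}. To use so little information we need an energy for $w$ which absorbs the lift-up term and in which large-scale rolls enter only through their gradient. The operator $\mathcal L$ maps gradients to gradients, a gauge freedom familiar from the impulse formulation \cite{Os}. We may therefore give $w^1$ a large weight and measure $w$ modulo gradients. The resulting unknown plays the role of the symmetrizing variables of \cite{HSX}. We combine it with a multiplier of the type used in \cite{BGM,DWZ} and with anisotropic product estimates in the spirit of \cite{If}. The relaxation term in \eqref{ubar} is borrowed from data assimilation \cite{AOT}.

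For the instability we place an unstably stratified layer of thickness about $\nu^{1/3}$ in $u^1_0$. The linearized operator is then close to a self-adjoint one. The logarithmic convexity method of Agmon and Nirenberg \cite{AN} gives growth over a long time, and a bootstrap of the kind introduced by Guo and Strauss \cite{GS} passes to the nonlinear equation.

Section \ref{S2} fixes notation and Section \ref{S3} contains the linear analysis. Section \ref{S4} reduces Theorem \ref{T1} to a bootstrap proposition, which is proved in Section \ref{S5}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
Constants in $\lesssim$ are absolute, except that they may depend on $\sigma$ when $\sigma$ is present. We write $\|\cdot\|$ and $\jp{\cdot,\cdot}$ for the norm and inner product of $L^2$, and $\jp s=\max\{1,|s|\}$. Components of vectors carry upper indices. The measure in $x$ is normalized, so that $f=\sum_kf_k(y,z)e^{ikx}$ has $\|f\|^2=\sum_k\|f_k\|^2$. The Fourier variable is $\xi=(k,\eta,l)$, and a multiplier is identified with its symbol. We often use Ladyzhenskaya's inequality
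\begin{equation}\label{lady}
\|f\|_{L^4(\R\times\T)}^2\lesssim\|f\|\,\|f\|_{H^1(\R\times\T)} .
\end{equation}

\subsection{Weak and strong solutions}
A Leray solution is a weakly continuous weak solution in $L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1$ such that
\begin{equation}\label{energy}
\|u(t)\|^2+2\nu\int_s^t\|\nabla u\|^2\leqslant\|u(s)\|^2-2\int_s^t\jp{u^1,u^2},\qquad t\geqslant s,
\end{equation}
for $s=0$ and almost every $s>0$. In the moving frame the coefficients of \eqref{eq} depend only on $t$, and the classical local theory \cite{RRS} applies unchanged. We use the following facts from it. A datum $u(s)\in H^1$ generates a unique strong solution. It is smooth after time $s$, satisfies \eqref{energy} with equality, and persists while its $H^1$ norm is bounded. A Leray solution satisfying \eqref{energy} from the time $s$ coincides with it. Finally,
\begin{equation}\label{local}
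\begin{gathered}
\tfrac d{dt}\|u\|_{H^1}^2\lesssim\|u\|_{H^1}^2+\nu^{-3}\|u\|_{H^1}^6,\\
\|u(s+\tau)\|_{H^n}\leqslant C_n(\nu\tau)^{-\frac{n-1}2}\|u(s)\|_{H^1}\quad\text{for } n\geqslant 1,\ \ 0<\tau\leqslant c\nu^3\jp{\|u(s)\|_{H^1}}^{-4}.
\end{gathered}
\end{equation}
The 2D viscous Boussinesq system is globally well posed. Hence streaks are global, and \eqref{ubar} has a strong solution as long as $u$ exists.

\section{The linear stability}\label{S3}

\subsection{A good unknown}
Let $c_0=\frac1{360}$ and fix a parameter $a\in[0,1]$. We take $a=0$ everywhere except in Section \ref{S7}. Define
\[
a_k=\min\big\{1,\max\{a,\,c_0\lambda\jp k^{2/3}\}\big\},\qquad A=\operatorname{diag}(a_k^{-1},1,1),
\]
\[
\kappa_k=(\jp k/\nu)^{1/3},\qquad \Lambda=(\kappa_k^2+|\xi|^2)^{1/2}.
\]
Since $\nu\kappa_k^2=\lambda\jp k^{2/3}$, we have
\begin{equation}\label{basic}
\nu\Lambda^2\geqslant\lambda,\qquad a_k\leqslant a+c_0\nu\Lambda^2,\qquad |A\xi|\lesssim\Lambda .
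\end{equation}
For a vector field $f$, let $\widehat{\mathcal Tf}(\xi)$ be the orthogonal projection of $A\hat f(\xi)$ onto $(A\xi)^\perp$. The operator $\mathcal T$ annihilates gradients.

\begin{lem}\label{LK}
Let $\nabla\cdot u=0$ and $K=\mathcal Tu$. Then
\begin{equation}\label{coer}
|\hat u|\leqslant|\hat K|\leqslant|A\hat u|,\qquad |\xi|\,|A\hat u|\leqslant|A\xi|\,|\hat K| .
\end{equation}
If moreover $\mathcal Lu+\nabla p=F$, then
\begin{equation}\label{Kid}
(\p_t-k\p_\eta+2\nu|\xi|^2)|\hat K|^2=-2a_k\re\big(\hat K^1\overline{\hat K^2}\big)+2\re\big(A\hat F\cdot\overline{\hat K}\big).
\end{equation}
\end{lem}

\begin{proof}
Put $d=a_k^{-2}-1\geqslant0$. Then $|A\hat u|^2=|\hat u|^2+d|\hat u^1|^2$, $|A\xi|^2=|\xi|^2+dk^2$ and $A\xi\cdot A\hat u=dk\hat u^1$. Hence
\[
|\hat K|^2=|\hat u|^2+d\,\frac{|\xi|^2}{|A\xi|^2}|\hat u^1|^2,
\]
which gives \eqref{coer}. Next write $A\hat u=\hat K+\varphi A\xi$, so that $\hat u^1=a_k\hat K^1+k\varphi$. The equation says that
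\[
(\p_t-k\p_\eta+\nu|\xi|^2)A\hat u+\hat u^1e_2-A\hat F
\]
is parallel to $A\xi$. Since $\p_\eta(A\xi)=e_2$, the two terms $\pm k\varphi e_2$ cancel. Therefore
$(\p_t-k\p_\eta+\nu|\xi|^2)\hat K+a_k\hat K^1e_2-A\hat F$
is also parallel to $A\xi$. Its inner product with $\hat K$ gives \eqref{Kid}.
\end{proof}

\subsection{Linear enhanced dissipation}
Let $M=\exp\big(\operatorname{sgn}(k)\,\eta/(20\Lambda)\big)$, with $M=1$ for $k=0$. Then $e^{-1/20}\leqslant M\leqslant e^{1/20}$. For $k\neq0$,
\begin{equation}\label{ghost}
2\nu|\xi|^2+\frac{k\p_\eta M}M\geqslant2\nu|\xi|^2+\frac{\nu\kappa_k^5}{20\Lambda^3}\geqslant3c_0\nu\Lambda^2,
\end{equation}
as one sees by separating the cases $|\xi|\geqslant\kappa_k$ and $|\xi|<\kappa_k$. Define
\begin{equation}\label{form}
(f,g)_E=\sum_k\jp k^{4/3}\re\jp{(\mathcal Tf)_k,(M\mathcal Tg)_k}=\sum_k\jp k^{4/3}\re\jp{(Af)_k,(M\mathcal Tg)_k},
\end{equation}
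and set $E[u]=(u,u)_E$ and $D[u]=E[\Lambda u]$. By \eqref{basic}, $\nu D\geqslant\lambda E$.

\begin{lem}\label{Llin}
If $\nabla\cdot u=0$ and $\mathcal Lu+\nabla p=F$, then
\[
\tfrac d{dt}E[u]+2c_0\nu D[u]\leqslant aE[u]+2(F+\lambda u_0,u)_E .
\]
\end{lem}

\begin{proof}
Multiply \eqref{Kid} by $\jp k^{4/3}M$ and integrate in $\xi$. For $k\neq0$ use \eqref{ghost}. For $k=0$ add $2\lambda|\hat K|^2$ to both sides and use $\nu|\xi|^2+\lambda=\nu\Lambda^2$. The first term on the right of \eqref{Kid} is at most $a_k|\hat K|^2\leqslant(a+c_0\nu\Lambda^2)|\hat K|^2$.
\end{proof}

When $a=0$ we have $\lambda^{-1}\leqslant\jp k^{2/3}a_k^{-1}\lesssim\lambda^{-1}(1+\nu^{1/2}|k|)$. So \eqref{basic} and \eqref{coer} give, for divergence-free $u$,
\begin{equation}\label{equiv}
\begin{gathered}
\|u\|+\lambda^{-1}\|u_0^1\|\lesssim E[u]^{1/2}\lesssim\lambda^{-1}\big(\|u\|+\nu^{1/2}\|\p_xu\|\big),\\
\lambda^{-1}\|\nabla u^1\|\lesssim D[u]^{1/2}.
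\end{gathered}
\end{equation}

\subsection{The lift-up effect}
The factor $\nu^{-1}$ in \eqref{A2} is attained by the nonlinear equation at every amplitude.

\begin{pro}\label{Plift}
For $\sigma\geqslant0$ and $\nu,\eps>0$ there is a smooth streak with $\|\uin\|_{H^\sigma}\leqslant\eps$ and $\|u(\nu^{-1})\|\geqslant c_\sigma\eps\nu^{-1}$. In particular $\gamma(\sigma)\geqslant1$.
\end{pro}

\begin{proof}
Take $\uin=\eps L^{-1/2}\varphi(y/L)\cos z\,e_1$ with $L\geqslant1$. Here $\varphi\neq0$ is real, $\hat\varphi\in C_c^\infty$, and $\varphi$ is small enough, depending on $\sigma$, that $\|\uin\|_{H^\sigma}\leqslant\eps$. Let $u^{\rm lin}$ be given by \eqref{lift}. Keep $\nu,\eps$ fixed and let $L\to\infty$. Then
\[
\liminf_{L\to\infty}\|u^{\rm lin}(\nu^{-1})\|\geqslant(e\nu)^{-1}\|\uin\| .
\]
On $[0,\nu^{-1}]$ we have $\|u^{\rm lin}\|=O(1)$, and $\|\nabla u^{\rm lin}\|_{L^\infty}=O(L^{-1/2})$ by integrating its Fourier transform. The energy estimate
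\[
\tfrac d{dt}\|u-u^{\rm lin}\|\leqslant(1+\|\nabla u^{\rm lin}\|_{L^\infty})\|u-u^{\rm lin}\|+\|u^{\rm lin}\|\,\|\nabla u^{\rm lin}\|_{L^\infty}
\]
shows that $\|(u-u^{\rm lin})(\nu^{-1})\|\to0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Bootstrap argument}
Let $\bar u=\theta e_1+v$ and $w$ be as in \eqref{ubar}--\eqref{weq}, and let $\Omega=\p_yv^3-\p_zv^2$.

\begin{pro}\label{Pboot}
There is an absolute $\delta_0>0$ with the following property. Let $0<\eps\leqslant\delta_0\nu^{4/3}L_\nu^{-1/2}$, and let $u$ be a strong solution on $[0,T]$ with $E[u(0)]\leqslant\eps^2\lambda^{-2}$. Suppose that on $[0,T]$
\begin{equation}\label{boot}
e^{c_0\lambda t/4}E[w(t)]+\frac{c_0\nu}2\int_0^tD[w]\leqslant4\eps^2\lambda^{-2}.
\end{equation}
Then \eqref{boot} holds with $2\eps^2\lambda^{-2}$ on the right, and on $[0,T]$
\begin{align}
&\|\theta\|_{L^\infty L^2}+\nu^{1/2}\|\nabla\theta\|_{L^2L^2}\lesssim\eps,\qquad\|v(t)\|\lesssim\eps t,\label{Z1}\\
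&\|\Omega(t)\|\lesssim\eps\nu^{-1},\qquad\int_0^t\|\Omega\|_{H^1}^2\lesssim\eps^2\nu^{-2}\,t .\label{Z2}
\end{align}
\end{pro}

By continuity, \eqref{boot}--\eqref{Z2} then hold on the whole interval of existence.

\subsection{A continuation criterion}
Put $\|f\|_*^2=\sum_k\jp k^{4/3}\|f_k\|_{L^4}^2$. For divergence-free $f$, \eqref{lady} and \eqref{coer} give
\begin{equation}\label{star}
\|f\|_*+\|M\mathcal Tf\|_*\lesssim\big(E[f]D[f]\big)^{1/4}.
\end{equation}
Since $\jp k^{-2/3}\in\ell^2$, the norm $\|\cdot\|_*$ controls the norm of $L^4_{y,z}L^\infty_x$. Therefore
\[
|\jp{u\cdot\nabla u,\Delta u}|\lesssim\|u\|_*\|\nabla u\|^{1/2}(\|\nabla u\|+\|\Delta u\|)^{3/2},
\]
and a strong solution satisfies
\begin{equation}\label{cont}
\tfrac d{dt}\|\nabla u\|^2\lesssim\big(1+\nu^{-3}\|u\|_*^4\big)\|\nabla u\|^2 .
\end{equation}
It can thus be continued as long as $\int\|u\|_*^4\,dt$ is finite.

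\subsection{Conclusion of the proof}
By \eqref{energy},
\begin{equation}\label{short}
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\leqslant e^t\eps^2 .
\end{equation}
This gives \eqref{A1}--\eqref{A3} on $[0,1]$. It also gives a time $t_0\in(0,\frac12)$ from which \eqref{energy} holds and at which $\|\nabla u(t_0)\|\lesssim\eps\nu^{-1/2}$. By \eqref{equiv}, $E[u(t_0)]\lesssim\eps^2\lambda^{-2}$. We apply Proposition \ref{Pboot} to the maximal strong solution starting from $u(t_0)$, with time origin $t_0$ and with $C\eps$ in place of $\eps$.

From \eqref{equiv}, \eqref{boot} and \eqref{Z1} we obtain \eqref{A1}, \eqref{A3} and $\|u(t)\|\lesssim\eps(\lambda^{-1}+t)$. The average of $u^2$ in $(x,z)$ vanishes, so $|\jp{u^1,u^2}|\leqslant\|\nabla u^1\|\|\nabla u\|$ by Poincar\'e's inequality. Then \eqref{energy} and \eqref{A1} give
\[
\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\leqslant\eps^2+\nu^{-1}\int_0^t\|\nabla u^1\|^2\lesssim\eps^2\nu^{-2},
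\]
which completes \eqref{A2}.

Next, $\int\|w\|_*^4\lesssim\eps^4\lambda^{-4}\nu^{-1}\lesssim\nu^3$ by \eqref{star} and \eqref{boot}. Also $\|v\|_{L^4}\lesssim\|u\|+\|w\|+\|\Omega\|\lesssim1$. Using \eqref{lady} and \eqref{Z1} for $\theta$, we find
\[
\int_I\|u\|_*^4\lesssim\nu^3+|I|
\]
for each interval $I$ of existence after $t_0$. By \eqref{cont} the strong solution is global, and it equals the given Leray solution. For later use, apply \eqref{cont} on intervals of length $\nu^3/4$ and average over the starting time. With \eqref{A2} this gives $\|u(t)\|_{H^1}\lesssim\eps\nu^{-3}$ for $t\geqslant\frac34$. By \eqref{local},
\begin{equation}\label{poly}
\|u(t)\|_{H^n}\leqslant C_n\,\eps\,\nu^{-C_n}\qquad(t\geqslant1,\ n\geqslant0).
\end{equation}

To prove convergence, let $u_{00}$ be the average of $u$ in $(x,z)$ and let $\tilde u=u-u_{00}$. For $j=1,3$,
\[
(\p_t-\nu\p_y^2)u_{00}^j=-\p_y(\tilde u^2\tilde u^j)_{00},\qquad\|(\tilde u^2\tilde u^j)_{00}\|^2\lesssim\|\tilde u\|^3\|\p_y\tilde u\|\lesssim\|u\|^2\|\nabla u\|^2 .
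\]
The last quantity is integrable on $(0,\infty)$, so $\|u_{00}(t)\|\to0$. The energy equality shows that $\|u(t)\|$ has a limit. Since $\|\tilde u\|\leqslant\|\nabla u\|\in L^2(0,\infty)$, that limit is zero.

Finally let $\|\nabla\uin\|\leqslant\nu^{2/3}$. As long as $t\leqslant1$ and $\|u\|_{H^1}\leqslant C_1\nu^{2/3}$, estimate \eqref{short} gives $\nu^{-3}\int_0^t\|u\|_{H^1}^4\lesssim C_1^2\delta^2$. For $C_1$ large and then $\delta$ small, \eqref{local} improves the assumed bound. So the solution is strong on $[0,1]$ as well. \qed

\section{Energy estimates on $\bar u$ and $w$}\label{S5}
In this section we prove Proposition \ref{Pboot}.

\subsection{Energy estimates on $\bar u$}
The first component of \eqref{ubar} is
\[
\p_t\theta+v\cdot\nabla\theta-\nu\Delta\theta=\lambda w_0^1 .
\]
By \eqref{equiv} and \eqref{boot}, $\|w_0^1\|+\lambda\|w\|\lesssim\eps e^{-c_0\lambda t/8}$. Thus $\|\lambda w_0^1\|_{L^1L^2}\lesssim\eps$, and the $L^2$ estimate gives the bound on $\theta$ in \eqref{Z1}.

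Let $\tilde\theta$ be $\theta$ minus its average in $z$. That average times $e_2$ is a gradient. Hence $v$ solves the 2D Navier-Stokes equations with zero data and force
\[
f=-\tilde\theta e_2+\lambda(0,w_0^2,w_0^3).
\]
We have $\|f\|\lesssim\eps$, so $\|v(t)\|\lesssim\eps t$. Since $\|\tilde\theta\|\leqslant\|\nabla\theta\|$, we also have $\int_0^t\|f\|^2\lesssim\eps^2\nu^{-1}$. The enstrophy estimate now reads
\[
\|\Omega(t)\|^2+\nu\int_0^t\|\nabla\Omega\|^2\leqslant\nu^{-1}\int_0^t\|f\|^2\lesssim\eps^2\nu^{-1}\min\{t,\nu^{-1}\},
\]
and \eqref{Z2} follows.

\subsection{Trilinear estimates}
Put $N[g]=\|\jp k^{2/3}\nabla Ag\|$. For divergence-free $g$, \eqref{basic} and \eqref{coer} give $N[g]\lesssim D[g]^{1/2}$.

\begin{lem}\label{Ltri}
Let $\nabla\cdot u=0$. The following bounds hold uniformly in $a\in[0,1]$.

$(1)$ For all $f,g$, \ $|(f\cdot\nabla g,u)_E|\lesssim\|f\|_*\,N[g]\,(E[u]D[u])^{1/4}$.

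$(2)$ If $\p_xf=0$, then $|(f\cdot\nabla g,u)_E|\lesssim\|f\|_{L^\infty}N[g]\,E[u]^{1/2}$.

$(3)$ If $f=(0,f^2,f^3)(y,z)$ is real and divergence-free, then
\[
|(f\cdot\nabla u,u)_E|+|(u\cdot\nabla f,u)_E|\lesssim\|\widehat{\nabla f}\|_{L^1}E[u].
\]
\end{lem}

\begin{proof}
(1) Let $m_k$ be a diagonal entry of $\jp k^{2/3}A$. Then $m_k$ is nondecreasing in $|k|$, and $m_k\jp k^{-2/3}$ is nonincreasing. Hence
\[
m_k\leqslant m_j\big(1+\jp{k-j}^{2/3}\jp j^{-2/3}\big).
\]
H\"older's inequality in $(y,z)$, Young's inequality in $k$, and $\jp k^{-2/3}\in\ell^2$ give
\[
\sum_k\jp k^{4/3}\big\|\big(A(f\cdot\nabla g)\big)_k\big\|_{L^{4/3}}^2\lesssim\|f\|_*^2\,N[g]^2 .
\]
Now use the second expression in \eqref{form}, together with \eqref{star}.

(2) Here $A$ commutes with $f\cdot\nabla$, so the bound follows directly from \eqref{form}.

(3) The first component of $u\cdot\nabla f$ is zero. Thus $A$ leaves this field unchanged, and \eqref{coer} bounds its contribution by $C\|\nabla f\|_{L^\infty}E[u]$. For the transport term write $M^{1/2}\mathcal T=Q(\xi)A$, where $Q$ is $M^{1/2}$ times the projection onto $(A\xi)^\perp$. For $q=(0,q_2,q_3)$ we have $A(\xi+q)=A\xi+q$. Moreover $M$ is bounded and $|\nabla_{\eta,l}M|\lesssim\Lambda^{-1}$. Therefore
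\[
|Q(\xi+q)-Q(\xi)|\lesssim\frac{|q|}{|A\xi|}+\frac{|q|}{\Lambda(\xi)}\lesssim\frac{|q|}{|A\xi|}.
\]
By \eqref{coer},
\[
\big|\big(Q(\xi+q)-Q(\xi)\big)(\hat f(q)\cdot\xi)A\hat u(\xi)\big|\lesssim|q|\,|\hat f(q)|\,|\widehat{\mathcal Tu}(\xi)| .
\]
Young's inequality bounds the contribution of the commutator $[M^{1/2}\mathcal T,f\cdot\nabla]u$ as required. The remaining term vanishes because $f\cdot\nabla$ is skew-adjoint.
\end{proof}

\subsection{Energy estimates on $w$}
Write $E=E[w]$ and $D=D[w]$. Lemma \ref{Llin} and \eqref{weq} give
\[
E'+2c_0\nu D\leqslant-2(w\cdot\nabla w+\bar u\cdot\nabla w+w\cdot\nabla\bar u,w)_E .
\]
Split $v=v_<+v_>$ into the frequencies $|\xi|\leqslant\lambda^{-1}$ and $|\xi|>\lambda^{-1}$. Since $|\xi||\hat v|=|\hat\Omega|$, the Cauchy-Schwarz inequality gives
\[
\|\widehat{\nabla v_<}\|_{L^1}\lesssim L_\nu^{1/2}\|\Omega\|_{H^1},\qquad\|v_>\|_{L^\infty}+\|\nabla v_>\|\lesssim\lambda\|\Omega\|_{H^1}.
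\]
This is the only source of the logarithm. Lemma \ref{Ltri} and \eqref{star} yield
\begin{align*}
|(w\cdot\nabla w,w)_E|&\lesssim E^{1/2}D\lesssim\delta_0\nu D,\\
|(v_<\cdot\nabla w+w\cdot\nabla v_<,w)_E|&\lesssim L_\nu^{1/2}\|\Omega\|_{H^1}E,\\
|(v_>\cdot\nabla w+w\cdot\nabla v_>,w)_E|&\lesssim\lambda\|\Omega\|_{H^1}(ED)^{1/2},\\
|((w\cdot\nabla\theta)e_1,w)_E|&\lesssim\lambda^{-1}\|\nabla\theta\|(ED)^{1/2},\\
|(\theta\p_xw,w)_E|&\lesssim\|\theta\|_{L^4}E^{1/4}D^{3/4}.
\end{align*}
For small $\delta_0$, Young's inequality gives $E'+c_0\nu D\leqslant gE$, where
\[
g=C\big(L_\nu^{1/2}\|\Omega\|_{H^1}+\lambda^{-1}\|\Omega\|_{H^1}^2+\nu^{-5/3}\|\nabla\theta\|^2+\nu^{-3}\|\theta\|_{L^4}^4\big).
\]
By \eqref{lady}, \eqref{Z1} and \eqref{Z2},
\[
\int_0^tg\lesssim\Big(\frac{L_\nu^{1/2}\eps}\nu+\frac{\eps^2}{\lambda\nu^2}+\frac{\eps^4}{\nu^3}\Big)t+\frac{\eps^2}{\nu^{8/3}}+\frac{\eps^4}{\nu^4}\lesssim\delta_0(\lambda t+1).
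\]
Hence, for small $\delta_0$, the weight $\phi=\exp(\frac12c_0\lambda t-\int_0^tg)$ satisfies $\phi\geqslant\frac12e^{c_0\lambda t/4}$. Since $\nu D\geqslant\lambda E$, we have $(\phi E)'+\frac12c_0\nu\phi D\leqslant0$. Integration shows that the left side of \eqref{boot} is at most $2E(0)$. This proves Proposition \ref{Pboot}. \qed

\section{Energy estimates in the moving frame}\label{S6}
We prove Theorem \ref{T2}. Theorem \ref{T1} gives global existence, \eqref{A1}--\eqref{A3} and \eqref{poly}. Let $s=\sigma-1>2$, so that $H^s$ is an algebra.

\subsection{The non-zero frequencies}
Let $W=(\omega^1-t\omega^2,\omega^2,\omega^3)$ and $B=(u^1-tu^2,u^2,u^3)$, both written in the variables $(X,Y,Z)$. Then \eqref{vort} becomes
\begin{equation}\label{W}
\p_tW-\nu\Delta_LW=W\cdot\nabla B-U\cdot\nabla_LW .
\end{equation}
Put $\xi_L=(k,\eta-kt,l)$. The vorticity has modulus $|\xi_L||\hat U|$ in Fourier variables. With \eqref{two} and $|\xi|\leqslant|\xi_L|+t|k|$ this gives
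\begin{equation}\label{BS}
|k||\hat U|+|\xi_L||\hat U^1|\lesssim|\hat W|,\qquad|\xi||\hat U|\lesssim\jp t|\hat W|,\qquad|\xi||\hat B|\lesssim\jp t^2|\hat W| .
\end{equation}
Incompressibility gives $|\xi_L||\hat U^2|\lesssim(|k|+|l|)|\hat U|$, and $\jp t\lesssim|\xi||\xi_L|$ for $k\neq0$. So \eqref{B2} follows from
\begin{equation}\label{Wdec}
\|W_{\neq}(t)\|_{H^s}\lesssim\eps e^{-c\lambda t}.
\end{equation}

First let $t\leqslant t_1=\nu^{-4/9}$, and note that $\eps t_1^3\leqslant\delta$. We have $\|W(0)\|_{H^s}\leqslant\eps$. As long as $\|W\|_{H^s}\leqslant2\eps$, \eqref{A2} and \eqref{BS} give $\|U\|_{H^s}\lesssim\eps t_1$ and $\|\nabla B\|_{H^s}\lesssim\eps t_1^2$. Hence
\[
\tfrac d{dt}\|W\|_{H^s}^2+\nu\|\nabla_LW\|_{H^s}^2\lesssim(\eps t_1^2+\nu^{-1}\eps^2t_1^2)\|W\|_{H^s}^2\lesssim\delta t_1^{-1}\|W\|_{H^s}^2 .
\]
For small $\delta$ it follows that $\|W\|_{H^s}\leqslant2\eps$ on $[0,t_1]$, and that
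\[
\int_0^{t_1}\|\nabla W_0\|_{H^s}\lesssim\eps(t_1/\nu)^{1/2}\lesssim1 .
\]
By \eqref{BS}, the non-zero part of the right side of \eqref{W} is bounded in $H^s$ by a constant times
\[
(\eps t_1^2+\|\nabla W_0\|_{H^s})\|W_{\neq}\|_{H^s}+\eps t_1\|\nabla_LW_{\neq}\|_{H^s}.
\]
So, by \eqref{ghost}, the quantity $I=\|M(\xi_L)^{1/2}W_{\neq}\|_{H^s}^2$ satisfies
\[
I'+2c_0\lambda I\lesssim(\delta t_1^{-1}+\|\nabla W_0\|_{H^s})I .
\]
This proves \eqref{Wdec} for $t\leqslant t_1$.

For $t\geqslant t_1$ we interpolate between \eqref{A3} and \eqref{poly}:
\[
\|W_{\neq}\|_{H^s}\lesssim t^\sigma\|u_{\neq}\|^{1/2}\|u\|_{H^{2\sigma}}^{1/2}\lesssim\eps\,(t/\nu)^Ce^{-c\lambda t/2}.
\]
In this range $\nu^{-1}\leqslant(\lambda t)^9$ and $t\leqslant(\lambda t)^4$. Thus \eqref{Wdec} holds with a smaller $c$.

\subsection{The zero frequency}
The field $u_0$ solves the 2D Boussinesq system with force $F=-\nabla\cdot(U_{\neq}\otimes U_{\neq})_0$. By \eqref{B2}, $\|F\|_{L^2\cap L^\infty}\lesssim\eps^2e^{-2c\lambda t}$. The maximum principle gives $\|u_0^1\|_{L^\infty}\lesssim\eps+\eps^2\lambda^{-1}\lesssim\eps$. Moreover
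\[
(\p_t+u_0\cdot\nabla-\nu\Delta)\omega_0^1=\p_yf^3-\p_zf^2,\qquad f=F-(u_0^1-u^1_{00})e_2 .
\]
For $r=2,4$, the $L^r$ estimate and the Poincar\'e and Sobolev inequalities give
\[
\tfrac d{dt}\|\omega_0^1\|_{L^r}^2\lesssim\nu^{-1}\|f\|_{L^r}^2\lesssim\nu^{-1}\big(\|\nabla u_0^1\|^2+\|F\|_{L^r}^2\big).
\]
By \eqref{A1}, $\|\omega_0^1\|_{L^2\cap L^4}\lesssim\eps\nu^{-1}$. Since $\|u_0^{2,3}\|_{H^1\cap L^\infty}\lesssim\|u_0\|+\|\omega_0^1\|_{L^2\cap L^4}$, we obtain \eqref{B1}. \qed

\section{The nonlinear instability}\label{S7}
We prove Theorem \ref{T3}. Set
\[
\mu=R^{-6},\qquad a=\lambda R^8,\qquad\ell=\lambda R^2,\qquad b=\mu^{26}.
\]
Then $\ell=\mu a$ and $\nu=\mu^2a\ell^2$. The bound $R\leqslant\nu^{-1/500}$ gives $\ell\leqslant b$ and $a\leqslant\mu^{25}$. By taking $\nu_0$ small we may assume that $\mu$ is as small as needed. The objects of Section \ref{S3} are now used with this value of $a$.

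In Subsections \ref{S71} and \ref{S72} we work in the rescaled variables $(at,y/\ell,z/\ell)$, again called $(t,y,z)$. There $\nabla$ and $\Delta$ act on $(y,z)$, and the frequency in $z$ is $l\in\ell\mathbb Z$.

\subsection{Construction of the streak}\label{S71}
The field $\bar u=a\ell\,(a\bar\theta,\bar v^2,\bar v^3)$ is a streak solution of \eqref{eq} if and only if
\begin{equation}\label{bous}
\begin{gathered}
\p_t\bar\theta+\bar v\cdot\nabla\bar\theta=\mu^2\Delta\bar\theta,\qquad \nabla\cdot\bar v=0,\\
\p_t\bar v+\bar v\cdot\nabla\bar v+\bar\theta e_2+\nabla\bar P=\mu^2\Delta\bar v .
\end{gathered}
\end{equation}
We take $\bar v(0)=0$ and $\bar\theta(0)=\Theta(y)\chi(z)$, where
\[
\Theta(y)=\tanh y-\tanh(\mu^2y),\qquad\chi(z)=\Big(\frac{\sin(n_0\ell z/2)}{n_0\sin(\ell z/2)}\Big)^2,\qquad n_0=\lfloor b/\ell\rfloor .
\]
The normalized Fej\'er kernel $\chi$ has frequencies $|l|\leqslant b$. It satisfies $0\leqslant\chi\leqslant\chi(0)=1$, $\sum_l|\chi_l|=1$ and $\|\chi\|\lesssim b^{-1/2}$. Also $\|\Theta\|_{H^\sigma}\lesssim\mu^{-1}$. Thus, in the original variables,
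\begin{equation}\label{size}
\|\bar u(0)\|_{H^\sigma}\lesssim a^2\ell^{2-\sigma}\mu^{-1}b^{-1/2}\leqslant R^{104}\nu^{(4-\sigma)/3}.
\end{equation}

Put $h=e^{\mu^2t\p_y^2}\operatorname{sech}^2y$ and $G=(h\chi+\mu^2)^{1/2}$. For $t\leqslant\mu^{-2}$ we have $0<h\leqslant1$, $h\lesssim e^{-2|y|}$ and $|\p_yh|+|\p_y^2h|\lesssim h$. Hence
\begin{equation}\label{G}
\mu\leqslant G\lesssim e^{-|y|}+\mu,\qquad\mu^{-2}|\p_tG|+|\nabla G|+|\Delta G|\lesssim G .
\end{equation}

\begin{lem}\label{Lbase}
For $0\leqslant t\leqslant\mu^{-2}$ we have $|\bar\theta|\leqslant1$ and
\[
\|\bar v\|_{W^{1,\infty}}+\|\p_z\bar\theta\|_{L^\infty}\lesssim\mu^3,\qquad\|\p_y\bar\theta-G^2\|_{L^\infty}\lesssim\mu^2 .
\]
\end{lem}

\begin{proof}
The first bound is the maximum principle. Let
\[
\Phi(t)(\theta,v)=e^{\mu^2t\Delta}\big(\theta,\mathbb P(v-t\theta e_2)\big).
\]
We expand $(\bar\theta,\bar v)=\sum_{n\geqslant1}\phi_n$, where $\phi_n=(\theta_n,v_n)$ is defined by
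\[
\phi_1=\Phi(t)(\Theta\chi,0),\qquad\phi_n=-\sum_{i+j=n}\int_0^t\Phi(t-s)(v_i\cdot\nabla\phi_j)(s)\,ds .
\]
The term $\phi_n$ has frequencies $|l|\leqslant nb$. For $f=\sum_lf_l(y)e^{ilz}$ set $\tn f_r=\sum_l\|f_l\|_{H^r(\R)}$. If $\nabla\cdot v=0$, then $\p_y(v^2)_l=-il(v^3)_l$, and so $\|(v^2)_l\|_{W^{1,\infty}}\lesssim|l|^{1/2}\|v_l\|_{H^1}$. For $i+j=n$ this gives
\[
\tn{v_i^2\p_y\phi_j}_1\lesssim(nb)^{1/2}\tn{\phi_i}_2\tn{\phi_j}_2,\qquad\tn{v_i^3\p_z\phi_j}_2\lesssim nb\,\tn{\phi_i}_2\tn{\phi_j}_2 .
\]
For $\tau=\mu^2t\leqslant1$ we have $\tn{\Phi(t)f}_2\lesssim\mu^{-2}\min\{\tn f_2,\tau^{-1/2}\tn f_1\}$. Consequently the numbers $B_n=\sup_{t\leqslant\mu^{-2}}e^{-n\mu^2t}\tn{\phi_n}_2$ satisfy $B_1\lesssim\mu^{-3}$ and
\[
B_n\lesssim\mu^{-4}\int_0^\infty\Big(\sqrt{\frac{nb}\tau}+nb\Big)e^{-n\tau}d\tau\sum_{i+j=n}B_iB_j\lesssim\mu^{9}\sum_{i+j=n}B_iB_j .
\]
Comparison with the Catalan numbers gives $B_n\leqslant C\mu^{-3}(C\mu^6)^{n-1}$. Hence the series converges to the solution of \eqref{bous}, and $\sum_{n\geqslant2}\phi_n=O(\mu^3)$ in $W^{1,\infty}$.

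For the first term, $\p_z\theta_1=O(b)$ and $\p_y\theta_1=h\chi+O(\mu^2)$. Finally,
\[
|\hat v_1|\leqslant \frac{t|l|}{(\eta^2+l^2)^{1/2}}|\hat\Theta||\chi_l|,\qquad(1+\eta^2)|\hat\Theta|\lesssim\|\Theta\|_{W^{2,1}}\lesssim\mu^{-2}.
\]
Therefore $\tn{v_1}_2\lesssim\mu^{-4}b^{1/2}=\mu^9$.
\end{proof}

\subsection{Growth of the linearized flow}\label{S72}

\begin{pro}\label{Pgrow}
There is an absolute $c_1>0$ such that the following holds, in the original variables, with $T=c_1\mu^{-3/2}/a=c_1R\nu^{-1/3}$. The linearization of \eqref{eq} at $\bar u$ has a real smooth solution $w\neq0$, with frequencies $k=\pm1$, such that
\begin{equation}\label{grow}
E[w(t)]\lesssim e^{-1.8a(T-t)}\|w(T)\|^2\qquad(0\leqslant t\leqslant T)
\end{equation}
and $\|w(0)\|_{H^\sigma}\leqslant C_\sigma(R/\lambda)^\sigma\|w(0)\|$.
\end{pro}

\begin{proof}
We take for $w$ the real part of $e^{ix}(a\theta,v^2,v^3)$, with $\theta$ and $v=(v^2,v^3)$ functions of the rescaled variables. The data will be smooth and compactly supported. Since $k=1$, the pressure is given by multipliers that are smooth in $\eta$. So the solution remains smooth and rapidly decreasing in $y$.

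\smallskip
\emph{Step 1. The rescaled system.}
With $\mathcal D=\p_t+i\mu y-\mu^2\Delta$, the linearized equations are
\begin{equation}\label{linsys}
\begin{gathered}
\mathcal D\theta+i\mu P=-G^2v^2+r^1,\qquad\mathcal Dv+\theta e_2+\nabla P=(r^2,r^3),\\
\nabla\cdot v=-ia\ell\theta,
\end{gathered}
\end{equation}
where
\[
r=-(\bar v\cdot\nabla+ia\ell\bar\theta+\mu^2\ell^2)(\theta,v)-\big(v\cdot\nabla\bar\theta-G^2v^2,\ v\cdot\nabla\bar v\big).
\]
Since $a_1=a$, the good unknown $K$ is obtained by projecting $(\hat\theta,\hat v)$ onto $(\mu,\eta,l)^\perp$. By \eqref{coer},
\[
\|(a\theta,v)\|\leqslant\|K\|\leqslant\|(\theta,v)\|,\qquad\ell\|(\theta,v)\|+\|\nabla(\theta,v)\|\lesssim\mu\|K\|+\|\nabla K\| .
\]
Lemma \ref{Lbase} therefore gives
\begin{equation}\label{r}
\|r\|\lesssim\mu^2(\|K\|+\mu\|\nabla K\|),
\end{equation}
and \eqref{Kid} gives
\begin{equation}\label{K0}
\tfrac d{dt}\|K\|^2+\mu^2\|\nabla K\|^2\leqslant(1+C\mu^2)\|K\|^2+2\|G^2v^2\|\|K\| .
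\end{equation}

Let $l_0>0$ be a small constant. Let $0\leqslant\psi(l)\leqslant1$ be a smooth multiplier equal to $0$ for $|l|\leqslant l_0$ and to $1$ for $|l|\geqslant2l_0$. Define $f=(f_1,f_2)$ by
\[
f_1=\psi|\nabla|^{-1}(\p_yv^3-\p_zv^2),\qquad f_2=G^{-1}\psi\big(\theta-i\mu\p_z^{-1}v^3\big).
\]
Note that $\|f_1\|\leqslant\|v\|\leqslant\|K\|$. Let $\mathcal H$ be the skew-adjoint multiplier $il(\eta^2+l^2)^{-1/2}\mathbf 1_{|l|\geqslant l_0}$. Then
\begin{equation}\label{v2}
\psi v^2=\mathcal Hf_1+\psi\Delta^{-1}\p_y(\nabla\cdot v),\qquad\|\psi v^2-\mathcal Hf_1\|\leqslant l_0^{-1}\ell\|K\| .
\end{equation}
For the low frequencies, $\p_yv^2=-\p_zv^3-ia\ell\theta$ gives
\[
\|(1-\psi)v^2\|_{L^\infty_yL^2_z}^2\leqslant\|v^2\|\,\|(1-\psi)\p_yv^2\|\leqslant(2l_0+\ell)\|K\|^2 .
\]
As $G^2\leqslant h+\mu^2$ and $\|h\|_{L^2_y}\lesssim1$, we get
\[
\|G^2(1-\psi)v^2\|\leqslant\big(C(2l_0+\ell)^{1/2}+\mu^2\big)\|K\|
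\]
with $C$ independent of $l_0$. We now fix $l_0$ so small that, for small $\mu$, \eqref{K0} becomes
\begin{equation}\label{K1}
\tfrac d{dt}\|K\|^2+\mu^2\|\nabla K\|^2\leqslant1.2\|K\|^2+4\|f_1\|\|K\| .
\end{equation}

\emph{Step 2. A symmetric system for $f$.}
The pressure drops out of the equations for $f$. Indeed, \eqref{linsys} gives
\begin{align*}
\mathcal D(|\nabla|f_1)&=\p_z(Gf_2)+\psi(\p_yr^3-\p_zr^2),\\
\mathcal D(Gf_2)&=\psi\big(-G^2v^2+r^1-i\mu\p_z^{-1}r^3\big).
\end{align*}
On the frequencies $|l|\geqslant l_0$, the operator $|\nabla|^{-1}[y,|\nabla|]$ is bounded. Also $\|[\psi,G^2]\|_{L^2\to L^2}\lesssim b$, by the properties of $\chi$. Using \eqref{G}, \eqref{r} and \eqref{v2} we obtain
\begin{equation}\label{feq}
\p_tf+i\mu yf=Sf+\mathcal E,\qquad S=\mu^2\Delta+\begin{pmatrix}0&\mathcal HG\\-G\mathcal H&0\end{pmatrix},
\end{equation}
where $S$ is self-adjoint and
\begin{equation}\label{err}
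\|\mathcal E\|\lesssim\mu\big(\|f\|+\mu\|\nabla f\|+\|K\|+\mu\|\nabla K\|\big).
\end{equation}

\emph{Step 3. The Rayleigh quotient.}
Let $q=\jp{Sf,f}/\|f\|^2$. We claim that, while $f\neq0$ and $q\geqslant0$,
\begin{equation}\label{q}
\mu\|\nabla f\|\lesssim\|f\|,\qquad q'\geqslant-\|\mathcal E\|^2/\|f\|^2-C\mu^{3/2}.
\end{equation}
The first bound is immediate from $\jp{Sf,f}\geqslant0$. For the second, split $y=y_1+y_2$ with $y_1=\mu^{-1/4}\arctan(\mu^{1/4}y)$. From \eqref{feq},
\begin{align*}
\|f\|^2q'={}&2\|(S-q)f\|^2+2\re\jp{(S-q)f,\mathcal E-i\mu y_1f}\\
&+\jp{(\p_tS)f,f}+\mu\jp{i[y_2,S]f,f}.
\end{align*}
The first line is at least $-\frac12\|\mathcal E-i\mu y_1f\|^2\geqslant-\|\mathcal E\|^2-C\mu^{3/2}\|f\|^2$. By \eqref{G}, $\p_tS$ has norm $O(\mu^2)$. Since $0\leqslant y_2'\leqslant\min\{1,\mu^{1/2}y^2\}$, the Laplacian contributes $O(\mu^3\|\nabla f\|\|f\|)=O(\mu^2\|f\|^2)$ to the last term.

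It remains to bound $[y_2,\mathcal H]G$. For fixed $l$, the operator $\mathcal H$ is a convolution in $y$. Its kernel has modulus $|l|\,\mathcal K(|l|y)$, where $\mathcal K$ is the one-dimensional Bessel kernel of order one, which is integrable and decays exponentially. Its moments are thus bounded uniformly for $|l|\geqslant l_0$. Moreover,
\[
|y_2(y)-y_2(y')|\,(e^{-|y'|}+\mu)\lesssim\mu^{1/2}\big(|y-y'|+|y-y'|^3\big).
\]
By \eqref{G} and Young's inequality, $\|[y_2,\mathcal H]G\|_{L^2\to L^2}\lesssim\mu^{1/2}$. The same holds for its adjoint, and \eqref{q} follows.

\smallskip
\emph{Step 4. The initial datum.}
Fix a nonzero $\varphi\in C_c^\infty$ supported in $\{|y|,|z|\leqslant10^{-2}\}$. Let $m=\mu^{-1/2}$ and $\phi=\varphi e^{imz}$, extended periodically in $z$. At $t=0$ take
\[
\theta=-\p_z\phi,\qquad v^2=\p_z\phi,\qquad v^3=-\p_y\phi+ia\ell\phi .
\]
The constraint in \eqref{linsys} holds. The bound on $\|w(0)\|_{H^\sigma}$ follows from $m/\ell=R/\lambda$. Since $\hat\phi$ decays rapidly away from $(\eta,l)=(0,m)$, the function $(1-\psi)\phi$ is smaller than any power of $\mu$ in every Sobolev norm. Hence, with errors measured in $L^2$,
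\[
f_1=m\phi+O(1),\quad f_2=-imG^{-1}\phi+O(1),\quad\mathcal HGf_2=m\phi+O(1),
\]
and $\|\nabla f\|\lesssim m^2$. On the support of $\phi$ we have $|G-1|\leqslant10^{-3}$. So for small $\mu$,
\[
q(0)\geqslant0.99,\qquad\|K(0)\|\lesssim\|f(0)\| .
\]

\emph{Step 5. Bootstrap.}
Let $J(t)=\int_0^t\|\mathcal E\|^2/\|f\|^2$. Suppose that $f\neq0$ and $J\leqslant\mu^{1/4}$ on $[0,t_*]$, where $t_*\leqslant c_1\mu^{-3/2}$. For $c_1$ and $\mu$ small, \eqref{q} gives $q\geqslant0.95$ there. Then
\[
\tfrac d{dt}\log\|f\|\geqslant q-\|\mathcal E\|/\|f\|\geqslant0.9-5J',
\]
and therefore
\begin{equation}\label{fgrow}
\|f(t)\|\geqslant\tfrac12e^{0.9(t-s)}\|f(s)\|\qquad(0\leqslant s\leqslant t\leqslant t_*).
\end{equation}
By \eqref{K1}, $\frac d{dt}\|K\|\leqslant0.6\|K\|+2\|f\|$. With \eqref{fgrow} this gives $\|K(t)\|\lesssim\|f(t)\|$. Let $I\subset[0,t_*]$ be an interval of length at most one, with left endpoint $s$. Using \eqref{K1} with $\|f_1\|\leqslant\|K\|$, and then \eqref{fgrow}, we get
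\[
\int_I\mu^2\|\nabla K\|^2\lesssim\|K(s)\|^2\lesssim\min_I\|f\|^2 .
\]
Thus \eqref{err} and \eqref{q} give $J(t_*)\lesssim\mu^2(1+t_*)\lesssim\mu^{1/2}$, which improves the assumption. Hence all these estimates hold up to the time $c_1\mu^{-3/2}$.

Finally, $0.95\|f\|^2\leqslant\jp{Sf,f}\lesssim\|f_1\|\|f\|$, so
\[
\|f\|\lesssim\|f_1\|\leqslant\|v\|\leqslant\|K\|\lesssim\|f\| .
\]
In the original variables, \eqref{fgrow} now gives \eqref{grow}.
\end{proof}

\subsection{Energy estimates on the nonlinear remainder}
We return to the original variables. Let $n$ be a divergence-free solution of
\[
\mathcal Ln+\bar u\cdot\nabla n+n\cdot\nabla\bar u+\nabla p=F\qquad\text{on }[0,T].
\]
By Lemma \ref{Lbase},
\[
\|\bar u\|_{L^\infty}^2\lesssim a^2\ell^2\mu^6=\mu^4a\nu,\qquad|\nabla\bar u^1|\leqslant(1+C\mu^2)a^2,\qquad|\nabla\bar u^{2,3}|\lesssim\mu^3a .
\]
Lemma \ref{Ltri}(2) gives $2|(\bar u\cdot\nabla n,n)_E|\leqslant c_0\nu D[n]+C\mu^4aE[n]$. Since $a_k\geqslant a$, \eqref{coer} and \eqref{form} give $|(n\cdot\nabla\bar u,n)_E|\leqslant e^{1/20}(1+C\mu^2)aE[n]$. Also $\lambda(n_0,n)_E\leqslant R^{-8}aE[n]$. As $1+2e^{1/20}<3.2$, Lemma \ref{Llin} yields
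\begin{equation}\label{upper}
\tfrac d{dt}E[n]+c_0\nu D[n]\leqslant3.2\,aE[n]+2(F,n)_E .
\end{equation}
For $j=1,2$ and $t\leqslant T$ define
\[
X_j[n](t)^2=\sup_{s\leqslant t}e^{1.6ja(T-s)}E[n(s)]+\nu\int_0^te^{1.6ja(T-s)}D[n(s)]\,ds .
\]

Normalize the solution in Proposition \ref{Pgrow} by $\|w(T)\|=\varrho\nu$, where $\varrho$ is a small absolute constant. Then \eqref{grow}, and \eqref{upper} with $F=0$, give $X_1[w](T)\lesssim\varrho\nu$. Let $u$ be the strong solution of \eqref{eq} with
\[
\uin=\bar u(0)+w(0),
\]
and put $n=u-\bar u-w$. Then $n(0)=0$ and $F=-(w+n)\cdot\nabla(w+n)$. By Lemma \ref{Ltri}(1) and \eqref{star},
\[
|(F,n)_E|\lesssim E[w+n]^{1/4}D[w+n]^{3/4}E[n]^{1/4}D[n]^{1/4}.
\]
Multiply \eqref{upper} by $e^{3.2a(T-t)}$, integrate, and use H\"older's inequality in time. Since $X_1\leqslant X_2$, we find
\[
X_2[n]\lesssim\nu^{-1}X_1[w+n]^2\lesssim\nu^{-1}\big(\varrho\nu+X_2[n]\big)^2 .
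\]
For small $\varrho$, continuity gives $X_2[n]\lesssim\varrho^2\nu$ as long as $u$ exists in $[0,T]$. By \eqref{star} and \eqref{cont}, $u$ is smooth on all of $[0,T]$. Therefore
\[
\|u_{\neq}(T)\|\geqslant\|w(T)\|-\|n(T)\|\geqslant\varrho\nu-C\varrho^2\nu\geqslant\tfrac12\varrho\nu .
\]
Finally, \eqref{grow} and $aT=c_1R^9$ give $\|(\uin)_{\neq}\|=\|w(0)\|\lesssim\nu e^{-0.9c_1R^9}$. Since $R\geqslant L_\nu$, Proposition \ref{Pgrow} then gives $\|w(0)\|_{H^\sigma}\leqslant C_\sigma\nu^{(4-\sigma)/3}$. Together with \eqref{size}, this proves Theorem \ref{T3}. \qed

\end{document}
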